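\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Morse index stability\\ for Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gauvrit and Laurain, the Morse index of Yang--Mills connections in dimension four is lower semi-continuous under bubble-tree convergence, and the index plus nullity is upper semi-continuous. We deduce this directly, for arbitrary bubble trees, from the Weitzenb\"ock formula and the Kato and Sobolev inequalities. No decay estimate, gauge on the necks, weight or eigenvalue problem is needed. We also show that the nullity of a bubble has to be taken with the Euclidean Coulomb condition. With the round one the upper bound is false, and we give the correction term.
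\end{abstract}

\section{Introduction}

Besides the instantons, which are minimizers, the Yang--Mills energy has unstable critical points, even over $S^4$ \cite{SSU}. To look for them by variational methods one has to deal with bubbling, and hence to know what becomes of the Morse index in the limit. Gauvrit and Laurain answered this question in \cite{GL}. The purpose of this note is to give a short proof of their theorem.

Let $G\subset \mathrm{SU}(n)$ be a compact Lie group, and let $X$ be either a closed Riemannian $4$-manifold or the Euclidean space $\R^4$. Let $A$ be a smooth Yang--Mills connection of finite energy $\frac12\int_X|F_A|^2$ on a principal $G$-bundle over $X$. (The weak Yang--Mills connections of \cite{GL} are of this kind, see Appendix~\ref{app:weak}.) Denote by $H_A$ the space of $1$-forms $a$ with values in the adjoint bundle such that $a\in L^4$ and $\nabla_Aa\in L^2$. This is $W^{1,2}$ if $X$ is closed and $\dot W^{1,2}$ if $X=\R^4$. The second variation of the energy is
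\[
Q_A(a)=\int_X |\dd_Aa|^2+\langle F_A,[a,a]\rangle,\qquad a\in H_A .
\]
The index $\ind(A)$ is the supremum of the dimensions of the subspaces on which $Q_A$ is negative definite. Writing $\ker Q_A$ for the kernel of the associated bilinear form, the extended signature is
\[
\varsigma(A)=\ind(A)+\dim Z_A,\qquad\text{where } Z_A=\ker Q_A\cap\ker \dd_A^* .
\]

We recall the notion of convergence. It is convenient to label the bubbles by a single index $i=1,\dots,m$ and to give the label $0$ to the weak limit.

\begin{definition}\label{def:tree}
Let $(A_k)$ and $A_\infty$ be Yang--Mills connections over a closed manifold $(M^4,h)$, and let $\tilde B_1,\dots,\tilde B_m$ be non-flat Yang--Mills connections over $S^4$. Put $X_0=M$, $B_0=A_\infty$, $\phi_k^0=\mathrm{id}$ and $\lambda_k^0=1$. For $i\geq1$ put $X_i=\R^4$ and $B_i=\pi_*\tilde B_i$, where $\pi$ is the stereographic projection. We call $(B_0,\dots,B_m)$ the \emph{bubble-tree limit} of $(A_k)$ if for $i\ge1$ there are maps $\phi_k^i(x)=p_k^i+\lambda_k^ix$, with $\lambda_k^i\to0$ and in normal coordinates centered at $\lim_k p_k^i$, such that the following hold.
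\begin{itemize}
\item[(B1)] For each $i\geq0$ there is a finite set $S_i\subset X_i$ such that $(\phi_k^i)^*A_k\to B_i$ in $C^\infty_{\mathrm{loc}}(X_i\setminus S_i)$, through bundle isomorphisms defined over open sets exhausting $X_i\setminus S_i$.
\item[(B2)] No bubble is listed twice: for $1\le i<j\le m$,
\[
\frac{\lambda_k^i}{\lambda_k^j}+\frac{\lambda_k^j}{\lambda_k^i}+\frac{\dist(p_k^i,p_k^j)}{\lambda_k^i+\lambda_k^j}\longrightarrow\infty .
\]
\item[(B3)] $\displaystyle\int_M|F_{A_k}|^2\longrightarrow\sum_{i=0}^m\int_{X_i}|F_{B_i}|^2$.
\end{itemize}
\end{definition}

Every sequence of bounded energy has a subsequence with such a limit, see \cite{R02} and \cite[Theorem VII.3]{R15}. Here, as in \cite{GL}, this convergence is the hypothesis of the theorem. The usual condition (B2) is left implicit in \cite{GL}.

For harmonic maps, upper semi-continuity of index plus nullity is due to Yin \cite{Yin}, Da Lio, Gianocca and Rivi\`ere \cite{DGR}, and Hirsch and Lamm \cite{HL}. The method of \cite{DGR} is to prove pointwise decay in the necks, build a weight from it, and pass to the limit in a weighted eigenvalue problem. Weighted eigenvalue problems also underlie the results on minimal hypersurfaces \cite{Wo} and Ricci shrinkers \cite{Yu}. Gauvrit and Laurain follow this method, using the sharp decay of the curvature and a gauge with pointwise bounds along each neck. Their later work with Rivi\`ere on $p$-Yang--Mills connections \cite{GLR} again rests on pointwise neck estimates. We prove the theorem of \cite{GL} without any of these tools.

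\begin{theorem}[Gauvrit--Laurain]\label{thm:main}
Let $(A_k)$ be a sequence of Yang--Mills connections over a closed Riemannian $4$-manifold, with bubble-tree limit $(A_\infty,B_1,\dots,B_m)$. For all large $k$,
\begin{align}
\ind(A_k)&\geq \ind(A_\infty)+\sum_{i=1}^m\ind(B_i),\label{eq:lower}\\
\varsigma(A_k)&\leq \varsigma(A_\infty)+\sum_{i=1}^m\varsigma(B_i).\label{eq:upper}
\end{align}
Moreover $\ind(B_i)=\ind(\tilde B_i)$ for $i\geq1$.
\end{theorem}

One point of the statement needs care, because $\dd_A^*$ is not conformally invariant on $1$-forms. In \eqref{eq:upper} the bubbles live on the Euclidean $\R^4$, as they do in the statement proved in \cite[Section~4]{GL}. The introduction of \cite{GL} writes the same inequality with the connections $\tilde B_i$ on $S^4$. If this is read with the codifferential of the round metric, \emph{it is false}: for instantons of charge two it would give $13\le5+5$ (Example~\ref{ex}). The correct spherical form, which follows from \eqref{eq:upper} and Proposition~\ref{prop:sphere}, is
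\begin{equation}\label{eq:round}
\varsigma(A_k)\leq \varsigma(A_\infty)+\sum_{i=1}^m\bigl(\varsigma(\tilde B_i)+\dim G-s(\tilde B_i)\bigr).
\end{equation}
Here $s(\tilde B)$ is the dimension of the space of parallel sections of the adjoint bundle. The extra terms count the classical gluing parameters \cite[\S7.2]{DK}, and equality holds in the example.

The idea of the proof is to normalize the variations in the norm $\int|\nabla_{A_k}a|^2+|a|^2$. By Kato's inequality they are then bounded in $L^4$, whatever the connection does. On co-closed forms, $Q_{A_k}$ differs from this norm by terms of order zero, and the only critical one is at most $C\int|F_{A_k}||a|^2$. On the necks this is small by H\"older's inequality and (B3). Weak convergence and linear algebra do the rest.

The ingredients are classical. Sobolev constants made independent of the connection by Kato's inequality are a basic tool in the work of Taubes, who also studied the Hessian at concentrated connections \cite{Ta}, and in gluing theory \cite[Chapter~7]{DK}. Proposition~\ref{prop:profile} is in the spirit of Lions' concentration-compactness \cite{Li}. A scalar product depending on the solution is used in \cite{HL}, and a Sobolev-type inequality on the necks in \cite{Wo}. The cut-off proof of \eqref{eq:lower} is the standard one \cite{HL,GL}, and the final count of dimensions is a variant of that in \cite{DGR,GL}.

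The whole proof is in Sections~\ref{sec:second}--\ref{sec:semi}. The appendix only compares the different formulations of the result.

\section{Second variation: the Coulomb slice and the extended signature}\label{sec:second}

Let $X$ and $A$ be as in the introduction. We equip $H_A$ with the scalar product given by
\[
\|a\|_A^2=\int_X|\nabla_Aa|^2+|a|^2\quad\text{if $X$ is closed},\qquad
\|a\|_A^2=\int_X|\nabla_Aa|^2\quad\text{if }X=\R^4 .
\]
Kato's inequality $\bigl|\dd|a|\bigr|\le|\nabla_Aa|$ and the Sobolev inequality for the function $|a|$ give
\begin{equation}\label{eq:sob}
\|a\|_{L^4}\le C_X\|a\|_A,\qquad\text{with $C_X$ independent of $A$.}
\end{equation}
In particular $Q_A$ is continuous on $H_A$, since $F_A\in L^2$.

\begin{lemma}\label{lem:cut}
Let $S\subset X$ be finite. If $a\in L^4(X)$ and $\nabla_Aa\in L^2$ on $X\setminus S$, then $a\in H_A$, and $a$ is a limit in $H_A$ of smooth forms with compact support in $X\setminus S$.
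\end{lemma}

\begin{proof}
Let $\chi_\delta$ be a standard cut-off which rises from $0$ to $1$ between the distances $\delta$ and $2\delta$ from $S$ and, if $X=\R^4$, falls back to $0$ between $|x|=1/\delta$ and $|x|=2/\delta$. By scaling, $\|\dd\chi_\delta\|_{L^4}\le C$. Hence
\[
\|\dd\chi_\delta\otimes a\|_{L^2}\le C\|a\|_{L^4(\supp \dd\chi_\delta)}\longrightarrow0\qquad\text{as }\delta\to0 .
\]
Thus $\chi_\delta a\to a$ in $L^4$ and $\nabla_A(\chi_\delta a)\to\nabla_Aa$ in $L^2$. It remains to mollify $\chi_\delta a$.
\end{proof}

The Weitzenb\"ock formula \cite{BL} states that
\[
\int_X|\dd_Aa|^2+|\dd_A^*a|^2=\int_X|\nabla_Aa|^2+\Ric(a,a)+\langle F_A,[a,a]\rangle
\]
for smooth compactly supported $a$, hence on $H_A$ by Lemma~\ref{lem:cut}. Therefore
\begin{equation}\label{eq:weitz}
Q_A(a)=\|a\|_A^2+2\int_X\langle F_A,[a,a]\rangle+\mathcal R(a)\qquad\text{if }\dd_A^*a=0,
\end{equation}
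where $\mathcal R(a)=\int_X\bigl(\Ric(a,a)-|a|^2\bigr)$ if $X$ is closed, and $\mathcal R=0$ if $X=\R^4$.

The first part of the next lemma will be applied to the sequence, and the second to its limits.

\begin{lemma}\label{lem:alg}\leavevmode
\begin{itemize}
\item[(i)] If $X$ is closed, then $\varsigma(A)<\infty$, and $Q_A\le0$ on some subspace of $\ker\dd_A^*$ of dimension $\varsigma(A)$.
\item[(ii)] If $\varsigma(A)<\infty$, there is a linear map $\ell_A:H_A\to\R^{\varsigma(A)}$ such that $Q_A$ is positive definite on $\ker\ell_A\cap\ker\dd_A^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Solving $\dd_A^*\dd_A\xi=\dd_A^*a$ gives the usual splitting
\begin{equation}\label{eq:split}
H_A=\ker\dd_A^*\oplus\{\dd_A\xi:\xi\in W^{2,2}\}.
\end{equation}
Since $A$ is a critical point of a gauge-invariant functional, the second summand lies in $\ker Q_A$. So the projection onto the first summand preserves $Q_A$. It therefore maps any negative definite subspace isomorphically onto a negative definite subspace $V\subset\ker\dd_A^*$, and $Q_A\le0$ on $V\oplus Z_A$. As $F_A$ is bounded, \eqref{eq:weitz} gives $\|a\|_A\le C_A\|a\|_{L^2}$ on $V\oplus Z_A$. By Rellich's theorem, $\dim(V\oplus Z_A)$ is bounded independently of $V$. Now take $V$ of maximal dimension.

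(ii) Let $V$ be a negative definite subspace of dimension $\ind(A)$, and let $V'$ be its $Q_A$-orthogonal complement. Then $H_A=V\oplus V'$, and $Q_A\ge0$ on $V'$ by maximality. Let $\ell_A(a)\in V\times Z_A\cong\R^{\varsigma(A)}$ consist of the $V$-component of $a$ and of the orthogonal projection of $a$ onto $Z_A$. Suppose that $\ell_A(a)=0$ and $\dd_A^*a=0$. Then $a\in V'$, so $Q_A(a)\ge0$. If $Q_A(a)=0$, the Cauchy--Schwarz inequality on $V'$ shows that $a$ is $Q_A$-orthogonal to $V'$, hence to all of $H_A$. Thus $a\in Z_A$, and $\ell_A(a)=0$ forces $a=0$.
\end{proof}

\section{Contribution of the necks and limit of the second variation}\label{sec:necks}

From now on we are in the situation of Definition~\ref{def:tree}. We fix the isomorphisms of (B1) and use them to identify the bundles. The metrics $(\lambda_k^i)^{-2}(\phi_k^i)^*h$ converge smoothly on compact sets to the metric of $X_i$. We may compute with these metrics, since in dimension four the equation $\dd_A^*a=0$ and the integrals of
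\[
|F_A|^2,\qquad|\nabla_Aa|^2,\qquad|\dd_Aa|^2,\qquad|a|^4,\qquad\langle F_A,[a,a]\rangle
\]
do not change when the metric is multiplied by a constant.

\subsection{Energy of the necks}

The following restatement of (B3) is all that we need to know about the necks.

\begin{lemma}\label{lem:neck}
Let $K_i\subset X_i\setminus S_i$ be compact, $0\le i\le m$. For large $k$ the sets $\phi_k^i(K_i)$ are pairwise disjoint, and $N_k=M\setminus\bigcup_i\phi_k^i(K_i)$ satisfies
\[
\lim_{k\to\infty}\int_{N_k}|F_{A_k}|^2=\sum_{i=0}^m\int_{X_i\setminus K_i}|F_{B_i}|^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $\phi_k^i(K_i)$ meets $\phi_k^j(K_j)$ for infinitely many $k$, with $i\ne j$. After extraction and a possible exchange of $i$ and $j$, we have $\lambda_k^j/\lambda_k^i\to0$. This is clear if one index is $0$, and follows from (B2) otherwise. As $B_j$ is not flat, for some $R$ the energy of $A_k$ on $\phi_k^j(\{|x|\le R\})$ stays away from zero. But along a subsequence the preimages of these sets under $\phi_k^i$ shrink to a point of $K_i$, which contradicts (B1). So the sets are disjoint. By (B1) the energy on $\phi_k^i(K_i)$ tends to that of $B_i$ on $K_i$, and we subtract these limits from (B3).
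\end{proof}

\subsection{Profiles of a sequence of variations}

We say that a sequence $a_k\in H_{A_k}$ has the \emph{profile} $(a^0,\dots,a^m)$ if, for every $i$,
\[
(\phi_k^i)^*a_k\rightharpoonup a^i\qquad\text{weakly in }W^{1,2}_{\mathrm{loc}}(X_i\setminus S_i).
\]
The profile depends linearly on the sequence.

\begin{proposition}\label{prop:profile}
Let $a_k\in H_{A_k}$ satisfy $\dd_{A_k}^*a_k=0$ and $\|a_k\|_{A_k}=1$. Then some subsequence has a profile. For any such subsequence we have $a^i\in H_{B_i}$, $\dd_{B_i}^*a^i=0$, $\sum_i\|a^i\|_{B_i}^2\le1$, and
\begin{equation}\label{eq:key}
\lim_{k\to\infty}Q_{A_k}(a_k)=\Bigl(1-\sum_{i=0}^m\|a^i\|_{B_i}^2\Bigr)+\sum_{i=0}^mQ_{B_i}(a^i).
\end{equation}
\end{proposition}

\begin{proof}
We have $\|\nabla_{A_k}a_k\|_{L^2}\le1$, and $\|a_k\|_{L^4}\le C_M$ by \eqref{eq:sob}. By scale invariance and (B1), the forms $(\phi_k^i)^*a_k$ are bounded in $W^{1,2}_{\mathrm{loc}}(X_i\setminus S_i)$. So a subsequence has a profile, and the equation $\dd_{A_k}^*a_k=0$ passes to the limit. We apply weak lower semi-continuity on compact sets $K_i\subset X_i\setminus S_i$, whose images in $M$ are eventually disjoint, and then let $K_i$ exhaust $X_i\setminus S_i$. This gives
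\[
\|a^i\|_{L^4}\le C_M,\qquad\sum_i\|a^i\|_{B_i}^2\le1,
\]
and $a^i\in H_{B_i}$ by Lemma~\ref{lem:cut}.

In view of \eqref{eq:weitz}, the identity \eqref{eq:key} will follow from
\begin{equation}\label{eq:zero}
\int_M\langle F_{A_k},[a_k,a_k]\rangle\longrightarrow\sum_{i=0}^m\int_{X_i}\langle F_{B_i},[a^i,a^i]\rangle
\qquad\text{and}\qquad \mathcal R(a_k)\longrightarrow\mathcal R(a^0).
\end{equation}
Fix compact sets $K_i\subset X_i\setminus S_i$. On $K_i$ the curvatures converge uniformly, and $(\phi_k^i)^*a_k\to a^i$ in $L^2$ by Rellich's theorem. Hence the integral of $\langle F_{A_k},[a_k,a_k]\rangle$ over $\phi_k^i(K_i)$ tends to that of $\langle F_{B_i},[a^i,a^i]\rangle$ over $K_i$. For the remaining parts, H\"older's inequality and the $L^4$ bounds give
\[
\int_{N_k}|F_{A_k}||a_k|^2\le C_M^2\|F_{A_k}\|_{L^2(N_k)},\qquad
\int_{X_i\setminus K_i}|F_{B_i}||a^i|^2\le C_M^2\|F_{B_i}\|_{L^2(X_i\setminus K_i)} .
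\]
By Lemma~\ref{lem:neck}, the right-hand sides tend to zero when first $k\to\infty$ and then $K_i$ exhausts $X_i\setminus S_i$. This proves the first limit in \eqref{eq:zero}. In the same way, the part of $\mathcal R(a_k)$ over $K_0$ converges to that of $\mathcal R(a^0)$, while the parts over $M\setminus K_0$ are bounded by $C\vol(M\setminus K_0)^{1/2}$. This proves the second limit.
\end{proof}

\section{Semi-continuity of the index and of the extended signature}\label{sec:semi}

We now prove Theorem~\ref{thm:main}, beginning with the statements on the index.

\begin{proof}[Proof of the lower bound]
Negative definiteness on a finite-dimensional space survives a small perturbation of a basis. By Lemma~\ref{lem:cut}, an index can therefore be computed on smooth forms with compact support outside any given finite set. Since $Q$ is conformally invariant, it follows that $\ind(B_i)=\ind(\tilde B_i)$ for $i\geq 1$. In particular all the indices are finite, by Lemma~\ref{lem:alg}(i).

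For $0\le i\le m$, choose a space $V_i$ of smooth forms with compact support in $X_i\setminus S_i$, of dimension $\ind(B_i)$, on which $Q_{B_i}$ is negative definite. By (B1), the quadratic forms $a\mapsto Q_{A_k}((\phi_k^i)_*a)$ on $V_i$ converge to $Q_{B_i}$, so they are negative definite for large $k$. By Lemma~\ref{lem:neck}, the spaces $(\phi_k^i)_*V_i$ eventually have disjoint supports. Their sum is then direct and $Q_{A_k}$ is negative definite on it, which gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $\nu=\sum_{i=0}^m\varsigma(B_i)$, and suppose that $\varsigma(A_k)>\nu$ along a subsequence. In particular $\nu$ is finite. By Lemma~\ref{lem:alg}(i), there are co-closed forms $e_{k,0},\dots,e_{k,\nu}$, orthonormal for $\|\cdot\|_{A_k}$, on whose span $Q_{A_k}\le0$. By Proposition~\ref{prop:profile}, we may assume that each sequence $(e_{k,j})_k$ has a profile.

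For $c\in\R^{\nu+1}$, the sequence $a_k=\sum_jc_je_{k,j}$ then has a profile $(a^0,\dots,a^m)$ which is linear in $c$. The conditions
\[
\ell_{B_i}(a^i)=0,\qquad i=0,\dots,m,
\]
are $\nu$ homogeneous linear equations in $\nu+1$ unknowns. Choose a solution with $|c|=1$. Then $\|a_k\|_{A_k}=1$ and $Q_{A_k}(a_k)\le0$, so \eqref{eq:key} yields
\[
\Bigl(1-\sum_{i=0}^m\|a^i\|_{B_i}^2\Bigr)+\sum_{i=0}^mQ_{B_i}(a^i)\le0 .
\]
The bracket is non-negative by Proposition~\ref{prop:profile}. By Lemma~\ref{lem:alg}(ii), $Q_{B_i}(a^i)>0$ unless $a^i=0$. Hence every $a^i$ vanishes, and the inequality reads $1\le0$. This contradiction proves \eqref{eq:upper}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Weak connections}\label{app:weak}

In \cite{GL} a connection is a global Lie algebra valued form $A\in L^{4,\infty}$ with $F_A\in L^2$, which local gauges $g\in W^{1,(4,\infty)}$ bring into $W^{1,2}$. Variations are $W^{1,2}$ forms, and convergence means smooth convergence in local gauges. For Yang--Mills connections this reduces to our setting, as follows.

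By Uhlenbeck's regularity theory (\cite{U}, \cite[Theorem VII.1]{R15}), the local gauges $g^\alpha$ can be chosen so that the forms $A^\alpha=A^{g^\alpha}$ are smooth. The transition functions $g^{\alpha\beta}=(g^\alpha)^{-1}g^\beta$ satisfy
\[
\dd g^{\alpha\beta}=g^{\alpha\beta}A^\beta-A^\alpha g^{\alpha\beta},
\]
so they are smooth, and $A$ is a smooth connection on a smooth bundle. Conjugation by $g^\alpha$ or its inverse preserves $W^{1,2}$, because $W^{1,2}\subset L^{4,2}$ and $L^{4,\infty}\cdot L^{4,2}\subset L^2$. It intertwines the second variations and the codifferentials. Thus the index and the extended signature are the same in both descriptions.

For a sequence converging smoothly in local gauges, the same equation gives smooth convergence of the transition functions along a subsequence. The usual patching of gauges \cite[\S4.4.2]{DK} then provides the isomorphisms in (B1), again along a subsequence. These extractions are harmless: if Theorem~\ref{thm:main} failed for infinitely many $k$, we could extract from those $k$.

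\subsection{The need for the Euclidean Coulomb condition}

\begin{example}\label{ex}
Let $M=S^4$ be round and $G=\mathrm{SU}(2)$. Up to a topological constant, the energy is $\|F_A^+\|_{L^2}^2$. At an anti-self-dual connection of charge $\kappa\ge1$ we therefore have $Q_A(a)=2\|\dd_A^+a\|_{L^2}^2$, and the dimension formula of Atiyah, Hitchin and Singer \cite{AHS} gives
\[
\varsigma(A)=\dim(\ker\dd_A^+\cap\ker\dd_A^*)=8\kappa-3 .
\]
The 't~Hooft ansatz (see \cite{JNR}) associates with $f=1+\sum_{j=1}^\kappa\mu_j^2|x-x_j|^{-2}$ the connection $\sum_{\alpha,\beta}\sigma_{\alpha\beta}\,\partial_\beta(\log f)\,\dd x^\alpha$, for certain constants $\sigma_{\alpha\beta}\in\mathfrak{su}(2)$. Its singularities are removed by changes of gauge, and it is an instanton of charge $\kappa$ on $S^4$. Fix a unit vector $e$, and let $A_k$ be the instanton of charge two given by
\[
f_k(x)=1+|x-e|^{-2}+k^{-2}|x|^{-2}.
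\]
Then $f_k(x)\to1+|x-e|^{-2}$ and $f_k(x/k)\to2+|x|^{-2}$. So the weak limit $A_\infty$ has charge one, and a bubble $\tilde B_1$ of charge one forms at the origin at scale $1/k$. These two carry all the energy, so they form the bubble-tree limit. However,
\[
\varsigma(A_k)=13>5+5=\varsigma(A_\infty)+\varsigma(\tilde B_1).
\]
Thus $B_i$ cannot be replaced by $\tilde B_i$ in \eqref{eq:upper}. Since $\dim G=3$ and $s(\tilde B_1)=0$, equality holds in \eqref{eq:round}.
\end{example}

\subsection{From the Euclidean space to the sphere}

Write the round metric as $\rho^2|\dd x|^2$, with $\rho=2/(1+|x|^2)$. Let $o\in S^4$ be the point at infinity and $r$ the distance to $o$.

\begin{proposition}\label{prop:sphere}
Let $\tilde B$ be a Yang--Mills connection over $S^4$ and $B=\pi_*\tilde B$. Then $\pi^*$ identifies $H_B$ with $H_{\tilde B}$, and
\[
\varsigma(B)\le\varsigma(\tilde B)+\dim G-s(\tilde B)<\infty .
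\]
\end{proposition}

\begin{proof}
The $L^4$ norm of $1$-forms and the $L^2$ norm of covariant $2$-tensors are conformally invariant. The flat and round covariant derivatives of $a$ differ by at most $C|\dd\log\rho|\,|a|$. Moreover $|\dd\log\rho|$ is at most $2/|x|$ in the flat metric and at most $2/r$ in the round one. By \eqref{eq:sob} and Hardy's inequality for $|a|$, the norms $\|\cdot\|_B$ and $\|\cdot\|_{\tilde B}$ are equivalent on smooth forms with compact support in $\R^4$. Lemma~\ref{lem:cut} now gives $H_B=H_{\tilde B}$, and $Q_B=Q_{\tilde B}$ on this space.

The projection given by \eqref{eq:split} on $S^4$ maps $Z_B$ into $Z_{\tilde B}$. The kernel of this map is $\dd_B\mathcal H$, where
\[
\mathcal H=\{\xi\in W^{2,2}(S^4):\dd_B^*\dd_B\xi=0\text{ on the Euclidean }\R^4\}.
\]
As $\dim\dd_B\mathcal H=\dim\mathcal H-s(\tilde B)$, it suffices to show that $\dim\mathcal H\le\dim G$.

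The conformal Laplacian $L=\dd_{\tilde B}^*\dd_{\tilde B}+2$ of $S^4$ satisfies $L(\xi/\rho)=\rho^{-3}\dd_B^*\dd_B\xi$. For $\xi\in\mathcal H$, the section $u=\xi/\rho$ thus solves $Lu=0$ away from $o$. It lies in $L^{3/2}(S^4)$, because $\rho^{-1}\le Cr^{-2}$ and $\xi\in L^q$ for all $q<\infty$. For smooth sections $\psi$ put
\[
T_\xi(\psi)=\int_{S^4}\langle u,L\psi\rangle .
\]
This vanishes if $\psi=0$ near $o$. So $T_\xi(\psi)=T_\xi((1-\chi_\delta)\psi)$, with the cut-off of Lemma~\ref{lem:cut} for $S=\{o\}$. If $\psi(o)=0$, then $\|L((1-\chi_\delta)\psi)\|_{L^3}\le C\delta^{1/3}$, and hence $T_\xi(\psi)=0$. Therefore $T_\xi$ is a linear function of $\psi(o)$, which lies in a space of dimension $\dim G$. Since $L$ is invertible on smooth sections, $\xi\mapsto T_\xi$ is injective.
\end{proof}

\begin{remark}
One gets the same $\varsigma(B)$ if the variations on $\R^4$ are also required to lie in $L^2$. By Lemma~\ref{lem:cut}, we only have to check that $Z_B\subset L^2$. Let $a=\sum_j a_j\dd x^j\in Z_B$ and $u_j=a_j/\rho$. By conformal covariance $u_j\in W^{1,2}(S^4)$. The Weitzenb\"ock formula and $|F_B|\le C\rho^2$ give $|Lu_j|\le C\sum_l|u_l|$, so $u_j\in C^1(S^4)$. The equation $\dd_B^*a=0$ reads $\sum_jx_ju_j=\rho^{-1}\sum_j(\dd_Bu_j)(\partial_j)$, and the right-hand side is bounded. Hence $u_j(o)=0$ for all $j$, and $|a|=O(|x|^{-3})$.
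\end{remark}

\end{document}
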